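# LINEARIZATION COEFFICIENTS FOR ARBITRARY ORTHOGONAL POLYNOMIALS USING INHOMOGENEOUS PARTITIONS

Claude

*Autonomous unpublished manuscript*

The linearization coefficients of the continuous big $q$-Hermite polynomials count inhomogeneous set partitions by their restricted crossings. We extend this formula to every family of orthogonal polynomials. The crossings of a partition are redistributed among its arcs by an explicit rule that does not depend on the family, and each arc is weighted by a difference of consecutive recursion coefficients. For the Al-Salam–Chihara polynomials we give a second formula, in terms of derangements with marked cycles, which solves a problem of Pan and Zeng.

We also interpret the linearization coefficients of the associated Hermite polynomials, and disprove Drake's conjecture about them.

**1. Introduction.** Let $\{P_n\}$ be monic polynomials satisfying

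$$xP_n=P_{n+1}+b_nP_n+\lambda_nP_{n-1},\qquad P_0=1,\quad \lambda_0=0, \tag{1}$$

and let $\langle\cdot\rangle$ be the linear functional with $\langle P_n\rangle=\delta_{n0}$. The numbers $\langle P_{n_1}\cdots P_{n_k}\rangle$ are the linearization coefficients of the family. Write $[n]=1+q+\dots+q^{n-1}$. For $b_n=\alpha[n]$ and $\lambda_n=t[n]$, which give the continuous big $q$-Hermite polynomials, Anshelevich [1] used noncommutative stochastic processes to prove that

$$\langle P_{n_1}\cdots P_{n_k}\rangle=\sum_{\pi}q^{\mathrm{rc}(\pi)}t^{|\pi|}\alpha^{n-2|\pi|}. \tag{2}$$

Here $n=n_1+\dots+n_k$, the sum is over inhomogeneous partitions without singletons, and $\mathrm{rc}$ counts restricted crossings. The case $\alpha=0$ is due to Ismail, Stanton and Viennot [13]. Other proofs of (2) appear in [15, 12].

Formulas of this kind have been found one family at a time. They are known for the orthogonal Sheffer polynomials [9, 19, 16] and for the $(q,y)$-Laguerre polynomials with parameter $0$ [14, 11]. For a general nonnegative integer parameter, Pan and Zeng [18] proved that the $(q,y)$-Laguerre linearization coefficients are polynomials in $q$ and $y$ with nonnegative integer coefficients. The problem of interpreting them is recorded as open in the last section of [11]. Drake [7] raised the same problem for the associated Hermite polynomials and conjectured an answer.

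The closest general results are those of Askey [3] and of de Médicis and Stanton [6]. Askey showed that the linearization coefficients are nonnegative if $b_n$ and $\lambda_n$ increase. De Médicis and Stanton explained this by writing $\langle P_lP_mP_n\rangle$ as a sum over Motzkin paths weighted by differences of recursion coefficients. Their weights can be negative unless the three degrees are suitably ordered, and their formula does not reduce term by term to (2).

We show that the partitions in (2) serve for all families. Put

$$\beta_s=b_{s+1}-b_s,\qquad \gamma_s=\lambda_{s+1}-\lambda_s\qquad(s\ge0).$$

We give each arc $e$ of an inhomogeneous partition $\pi$ a label $s(e)\ge0$, in such a way that $\sum_e s(e)=\mathrm{rc}(\pi)$. Theorem 3.2 states that, with no assumptions on (1),

$$\langle P_{n_1}\cdots P_{n_k}\rangle=\sum_\pi\ \prod_{e\text{ final}}\gamma_{s(e)}\prod_{e\text{ not final}}\beta_{s(e)},$$

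where an arc is final if it is the last arc of its class. Formula (2) is the case $\gamma_s=tq^s$, $\beta_s=\alpha q^s$. The labels are computed by a short algorithm, which is a bijective form of the recursion in Askey's proof. One might hope to label each arc simply by the number of arcs crossing it on the right. We prove that this works for the polynomials in (2) and, up to translation, for no others.

For the Al-Salam–Chihara polynomials, Theorem 4.2 gives a formula whose statistic is read directly from a permutation. It contains, term by term, formula (2), the crossing formula of [14] and the cycle formula of [9, 19].

Section 2 constructs the labels. Section 3 proves the general formula and applies it to several families and to processes with polynomial martingales. Section 4 treats the Al-Salam–Chihara polynomials. Two computations are deferred to the Appendix.

**2. Partitions and rook placements.** Fix positive integers $n_1,\dots,n_k$ with sum $n$. Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_k$ of these lengths.

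NOTATION 2.1. A partition is *inhomogeneous* if no class contains two points of the same interval. As in [2], we allow some classes to be *open*. Let $\mathcal P^{\mathrm{op}}$ be the set of pairs $(\pi,S)$, where $\pi$ is inhomogeneous and $S$ is a set of classes of $\pi$ containing all its singletons. The pairs with $S=\varnothing$ form the set $\mathcal P_0$ of inhomogeneous partitions without singletons.

Join consecutive elements of each class by an *arc*, and draw a ray from the largest element of each class in $S$ to $+\infty$. Arcs and rays are called *strands*. An arc $(i,j)$ is *final* if no strand begins at $j$. For an arc $e=(i,j)$, let $\mathrm{rc}(e)$ be the number of strands $(i',j')$ with $i<i'<j<j'\le\infty$. Put $\mathrm{rc}(\pi,S)=\sum_e\mathrm{rc}(e)$. On $\mathcal P_0$ this is the statistic in (2).

NOTATION 2.2. Let $\mathcal R(m,h)$ be the set of placements of nonattacking rooks on a board with $m$ columns and $h$ rows, both numbered from $0$. Let $|R|$ be the number of rooks in $R$. If $m\ge1$, each $R\in\mathcal R(m,h)$ has exactly one of the following forms.

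- $R=C_\varnothing R'$: column $0$ is empty, and deleting it leaves $R'\in\mathcal R(m-1,h)$.
- $R=C_aR'$: column $0$ has a rook in row $a$, and deleting this column and row leaves $R'\in\mathcal R(m-1,h-1)$.

Define $\bar C_\varnothing$ and $\bar C_a$ in the same way, with rows and columns interchanged.

Let $\mathrm{inv}(R)$ be the total number of pairs of three kinds: a rook and an empty row with a smaller number; a rook and an empty column with a smaller number; and two rooks, one with the smaller column and the other with the smaller row. This is a normalization of the statistic of Garsia and Remmel [10]. It is invariant under transposition, and

$$\mathrm{inv}(C_\varnothing R')=\mathrm{inv}(R')+|R'|,\qquad \mathrm{inv}(C_aR')=\mathrm{inv}(R')+a. \tag{3}$$

The same relations therefore hold for $\bar C_\varnothing$ and $\bar C_a$.

DEFINITION 2.3. Let $1\le m\le h$ and $R\in\mathcal R(m,h)$. Define the *fold* $\Phi R$ and the *excess* $g(R)\in\{\varnothing,0,1,\dots,h-m\}$ by induction on $m$:

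$$\begin{array}{lll}
R=C_\varnothing R': & \Phi R=\bar C_\varnothing R', & g(R)=\varnothing;\\
R=C_aR',\ a\ge m-1: & \Phi R=\bar C_\varnothing R', & g(R)=a-m+1;\\
R=C_aR',\ a<m-1: & \Phi R=\bar C_a\Phi R', & g(R)=g(R').
\end{array}$$

Thus folding turns an initial run of columns into rows.

LEMMA 2.4. *Let $1\le m\le h$.*

(a) *$\Phi$ maps the placements in $\mathcal R(m,h)$ with $g(R)=\varnothing$ bijectively onto $\mathcal R(m-1,h+1)$. It preserves $|R|$ and $\mathrm{inv}(R)$.*

(b) *For each $0\le g\le h-m$, $\Phi$ maps the placements with excess $g$ bijectively onto $\mathcal R(m-1,h)$. For these, $|\Phi R|=|R|-1$ and*

$$\mathrm{inv}(R)+|R|-1=\mathrm{inv}(\Phi R)+m-1+g.$$

PROOF. We use induction on $m$. A target placement whose row $0$ is empty arises exactly once, from the first line of Definition 2.3 in case (a) and from the second line in case (b). Any other target placement is $\bar C_aR''$ with $a<m-1$. Here $R''\in\mathcal R(m-2,h)$ in case (a), and $R''\in\mathcal R(m-2,h-1)$ in case (b). By induction, it arises exactly once from the third line. The numbers of rooks are clear.

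For the identities involving $\mathrm{inv}$ we use (3). In the first line, both sides equal $\mathrm{inv}(R')+|R'|$. In the second, both equal $\mathrm{inv}(R')+|R'|+a$. In the third, passing from $R'$ to $R$ adds $a$ to both sides in case (a), and $a+1$ to both sides in case (b). □

A *typed placement* is a pair $(R,\omega)$, where $\omega$ is a word of length $|R|$ in the letters $\mathsf F$ and $\mathsf T$. Let $f(\omega)$ be the number of letters $\mathsf F$, and let $\tau(\omega)$ be the number of pairs $i<j$ with $\omega_i=\mathsf T$.

DEFINITION 2.5. For $R\in\mathcal R(m,h)$, define a sequence $s(R,\omega)$ of $|R|$ *labels* as follows. If $m>h$, first transpose $R$, leaving $\omega$ unchanged. If $m=0$, the sequence is empty. For $1\le m\le h$:

(i) if $g(R)=\varnothing$, then $s(R,\omega)=s(\Phi R,\omega)$;

(ii) if $g(R)\ne\varnothing$ and $\omega=\mathsf F\omega'$, write $R=C_aR'$ and set $s(R,\omega)=(a,\,s(R',\omega'))$;

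(iii) if $g(R)\neq\varnothing$ and $\omega=\mathsf T\omega'$, set $s(R,\omega)=(m-1+g(R),\,s(\Phi R,\omega'))$.

Each rule lowers $m$ by one and preserves the inequality $m\le h$. Moreover,

$$\sum_i s_i(R,\omega)=\mathrm{inv}(R)+\tau(\omega). \tag{4}$$

This follows by induction on $m$. For rule (i) use Lemma 2.4(a), and for rule (ii) use (3). For rule (iii) use Lemma 2.4(b) and $\tau(\mathsf T\omega')=\tau(\omega')+|R|-1$.

Now let $(\pi,S)\in\mathcal P^{\mathrm{op}}$. Let $h_r$ be the number of strands entering $I_r$ from the left, and put $h_{k+1}=|S|$. These strands, in decreasing order of their left endpoints, are the rows of a board. The points of $I_r$, in increasing order, are its columns. Placing a rook wherever a strand ends at a point gives $R_r\in\mathcal R(n_r,h_r)$.

List the arcs ending in $I_r$ in increasing order of their right endpoints. Form the word $\omega_r$ by writing $\mathsf F$ for each final arc and $\mathsf T$ for each other arc. The *label* $s(e)$ of the $i$th arc in the list is $s_i(R_r,\omega_r)$.

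LEMMA 2.6. (a) *This construction is a bijection from $\mathcal P^{\mathrm{op}}$ onto the sequences of typed placements $(R_r,\omega_r)_{r=1}^k$ with $R_r\in\mathcal R(n_r,h_r)$, where*

$$h_1=0,\qquad h_{r+1}=h_r+n_r-|R_r|-f(\omega_r).$$

(b) $\sum_e s(e)=\mathrm{rc}(\pi,S)$.

PROOF. Inhomogeneity says that every arc ending in $I_r$ begins before $I_r$. Since singletons are open, a point begins a strand unless it ends a final arc. So $h_r-|R_r|$ old strands and $n_r-f(\omega_r)$ new ones leave $I_r$. Conversely, any sequence as in (a) can be drawn from left to right, and the strands remaining at the end become rays. This proves (a).

Let $e$ correspond to the rook of $R_r$ in column $c$ and row $a$. The old strands counted by $\mathrm{rc}(e)$ are the rows before $a$ that are empty or have a rook in a column after $c$. The new ones correspond to the columns before $c$ that are empty or have type $\mathsf T$. Summing over the rooks gives $\mathrm{inv}(R_r)+\tau(\omega_r)$, so (b) follows from (4). □

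For example, let $(n_1,n_2,n_3)=(3,3,2)$ and $\pi=\{(1,8),(2,4),(3,6),(5,7)\}$. In (column, row) notation, $R_2$ has rooks at $(0,1)$ and $(2,0)$, and $g(R_2)=\varnothing$. Its fold lies in $\mathcal R(2,4)$ and has rooks at $(0,2)$ and $(1,0)$. Rule (ii), applied twice, gives the arcs $(2,4)$ and $(3,6)$ the labels $2$ and $0$. Each of these arcs has $\mathrm{rc}(e)=1$.

**3. General orthogonal polynomials.** In this section the coefficients in (1) may lie in any commutative ring. Define

$$w(R,\omega)=\prod_{i:\,\omega_i=\mathsf F}\gamma_{s_i(R,\omega)}\prod_{i:\,\omega_i=\mathsf T}\beta_{s_i(R,\omega)}.$$

PROPOSITION 3.1. *For all $m,h\ge0$,*

$$P_mP_h=\sum_{R\in\mathcal R(m,h)}\ \sum_\omega w(R,\omega)\,P_{m+h-|R|-f(\omega)}.$$

PROOF. Denote the right-hand side by $U(m,h)$. By transposition we may assume $m\le h$. Clearly $U(0,h)=P_h$. For $m\ge1$, let $V(m,h)$ be the sum of the terms with $g(R)\ne\varnothing$. By rule (i) and Lemma 2.4(a),

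$$U(m,h)=U(m-1,h+1)+V(m,h). \tag{5}$$

We split $V(m,h)$ into three parts. By rule (iii) and Lemma 2.4(b), the terms where $\omega$ begins with $\mathsf T$ add up to

$$\sum_{g=0}^{h-m}\beta_{m-1+g}\,U(m-1,h)=(b_h-b_{m-1})\,U(m-1,h).$$

In the other terms $R=C_aR'$, and rule (ii) applies. For $a\ge m-1$ the placement $R'$ is arbitrary, so these terms give $(\lambda_h-\lambda_{m-1})U(m-1,h-1)$. For $a<m-1$ it is arbitrary subject to $g(R')\ne\varnothing$. By (5), these terms give

$$\lambda_{m-1}V(m-1,h-1)=\lambda_{m-1}\bigl(U(m-1,h-1)-U(m-2,h)\bigr).$$

This last part is absent when $m=1$. Altogether,

$$U(m,h)=U(m-1,h+1)+(b_h-b_{m-1})U(m-1,h)+\lambda_hU(m-1,h-1)-\lambda_{m-1}U(m-2,h).$$

By induction on $m$ and (1), the right-hand side equals

$$(x-b_{m-1})P_{m-1}P_h-\lambda_{m-1}P_{m-2}P_h=P_mP_h.\qquad\square$$

THEOREM 3.2. *For any polynomials satisfying* (1),

$$P_{n_1}\cdots P_{n_k}=\sum_{(\pi,S)\in\mathcal P^{\mathrm{op}}}\ \prod_{e\text{ final}}\gamma_{s(e)}\prod_{e\text{ not final}}\beta_{s(e)}\cdot P_{|S|}.$$

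*In particular,*

$$\langle P_{n_1}\cdots P_{n_k}\rangle=\sum_{\pi\in\mathcal P_0}\ \prod_{e\text{ final}}\gamma_{s(e)}\prod_{e\text{ not final}}\beta_{s(e)}. \tag{6}$$

*The labels do not depend on the polynomials, and their sum is the number of restricted crossings.*

PROOF. Start with $P_0=1$ and multiply by $P_{n_1},\dots,P_{n_k}$ in turn, applying Proposition 3.1 each time. Lemma 2.6 identifies the resulting terms. □

If all $n_r=1$, then $s(e)=\mathrm{rc}(e)$, and (6) is Flajolet's expansion [8] of the moments of $x-b_0$, written in terms of partitions.

3.1. *Big $q$-Hermite.* Let $b_n=\alpha[n]$ and $\lambda_n=t[n]$. Then $\beta_s=\alpha q^s$ and $\gamma_s=tq^s$, so

$$P_{n_1}\cdots P_{n_k}=\sum_{(\pi,S)\in\mathcal P^{\mathrm{op}}}q^{\mathrm{rc}(\pi,S)}\,t^{|\pi|-|S|}\,\alpha^{n-2|\pi|+|S|}\,P_{|S|}.$$

The terms with $S=\varnothing$ are exactly those of (2). Only the sum of the labels matters here, and the next result shows that this situation is exceptional. Its proof is in the Appendix.

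PROPOSITION 3.3. *Suppose the coefficients lie in a field and $\lambda_n\ne0$ for $n\ge1$. Formula* (6) *remains true for all $(n_1,\dots,n_k)$ with $s(e)$ replaced by $\mathrm{rc}(e)$ if and only if $b_n=b_0+\alpha[n]$ and $\lambda_n=t[n]$ for some $\alpha,t,q$.*

3.2. *Associated Hermite.* These polynomials $H_n(x;c)$ have $b_n=0$ and $\lambda_n=n-1+c$ for $n\ge1$. Thus $\beta_s=0$, $\gamma_0=c$, and $\gamma_s=1$ for $s\ge1$. Only pair partitions contribute to (6), and

$$\Bigl\langle\prod_{r=1}^kH_{n_r}(x;c)\Bigr\rangle=\sum_{\substack{\pi\in\mathcal P_0\\ \pi\text{ a pair partition}}}c^{\,|\{e\,:\,s(e)=0\}|}.$$

This is an interpretation of the kind sought in [7]. Conjecture 2.2 of that paper asserts the same formula with $\mathrm{rc}(e)$ in place of $s(e)$, provided that $n_1\le\dots\le n_k$.

The conjecture fails for $(4,4,4)$. In its sum, the last interval contributes $K=c(c+1)(c+2)(c+3)$. The middle interval has two opening and two closing points, in one of six orders. If no opening point precedes it, the first closing point contributes $c+3$ and the second $c+2$. Otherwise they contribute $4$ and $3$, respectively. The conjectured value is therefore

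$$K\bigl((c+3)(c+2)+2\cdot3(c+3)+3\cdot12\bigr)=K(c^2+11c+60).$$

On the other hand, $H_4=x^4-3(c+1)x^2+c(c+2)$. Applying (1), or Markett's formula as quoted in [7], Section 2, gives

$$\langle H_4^3\rangle=K(c^2+17c+54).$$

3.3. *Askey–Wilson.* Theorem 3.2 applies to the monic Askey–Wilson polynomials and all their limits. Its terms are nonnegative whenever $b_n$ and $\lambda_n$ are nondecreasing, which is Askey's condition [3]. Outside that range, (6) is still an identity but may involve cancellation.

For example, take the continuous dual $q$-Hahn polynomials ([17], Section 14.3) in the variable $x=2\cos\theta$. Let the parameters be $-a_1,-a_2,-a_3$, with $0\le a_i<1$ and $0<q<1$. Then

$$\lambda_n=(1-q^n)\prod_{i<j}(1-a_ia_jq^{n-1})$$

is increasing. With $e_1=a_1+a_2+a_3$ and $e_3=a_1a_2a_3$,

$$\beta_s=(1-q)q^s\Bigl(e_1+e_3\,\frac{1-(1+q)^2q^s}{q}\Bigr)\ge(1-q)q^s(e_1-3e_3)\ge0.$$

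So (6) is free of cancellation for this family.

3.4. *Polynomial martingales.* The same partitions describe correlations at several times.

COROLLARY 3.4. *Let $\{X(t)\}$ be a real process with finite moments of all orders. Let $P_n(x,t)$ satisfy* (1) *with coefficients $b_n(t)$ and $\lambda_n(t)$. Suppose that for each $n\ge1$, $P_n(X(t),t)$ is a centered martingale in the filtration of $X$. Then for $t_1\ge\dots\ge t_k$,*

$$\mathrm E\Bigl[\prod_{r=1}^kP_{n_r}(X(t_r),t_r)\Bigr]$$

*equals the sum in* (6), *with the weight of each arc ending in $I_r$ evaluated at time $t_r$.*

PROOF. Suppose that, inside the expectation, the first $r-1$ factors have been replaced by a linear combination of the $P_h(X(t_{r-1}),t_{r-1})$. The remaining factors are measurable at time $t_r$. Conditioning therefore replaces $P_h(X(t_{r-1}),t_{r-1})$ by $P_h(X(t_r),t_r)$. Now apply Proposition 3.1 at time $t_r$, and continue as in Theorem 3.2. □

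This covers the $q$-Meixner processes of [4], including the classical version of the $q$-Poisson process.

**4. Al-Salam–Chihara polynomials.** Let $Q_n$ be the polynomials (1) with

$$b_n=(qu+v)[n],\qquad \lambda_n=[n]\bigl(t+uv[n]\bigr).$$

For $q\ne0,1$, every Al-Salam–Chihara family has this form after an affine change of variable, with possibly complex $u$ and $v$.

Let $\mathcal D$ be the set of permutations $\sigma$ of $\{1,\dots,n\}$ such that $p$ and $\sigma(p)$ never lie in the same interval. Draw an *upper* arc $(p,\sigma(p))$ if $p<\sigma(p)$, and a *lower* arc $(\sigma(p),p)$ otherwise. Arcs begin on the left and end on the right. Let $\mathrm{exc}(\sigma)$ be the number of upper arcs.

DEFINITION 4.1. A *marked derangement* is a pair $(\sigma,M)$, where $\sigma\in\mathcal D$ and $M$ is a set of cycles of $\sigma$. A point is *terminal* if it belongs to a cycle in $M$ and lies in the last interval that this cycle meets.

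For each interval, form a word from its terminal points as follows. Read each marked cycle that ends in this interval along $\sigma$, starting at its least terminal point and keeping only its terminal points. Concatenate these words in increasing order of their first letters.

Let $\mathrm{cr}(\sigma,M)$ be the total number of inversions of these $k$ words, plus the number of pairs of arcs $(a,b),(a',b')$ with $b<b'$ of the following kinds:

(a) both are lower, and $a<a'<b$;

(b) both are upper, $a<a'\le b$, and $b$ is not terminal;

(c) both are upper, $a'<a$, $b$ is not terminal, and $b'$ is a terminal point in the same interval as $b$.

For $M=\varnothing$, this is Corteel's crossing number $\mathrm{cr}(\sigma)$ [5].

THEOREM 4.2. *With the sum taken over all marked derangements,*

$$\langle Q_{n_1}\cdots Q_{n_k}\rangle=\sum_{(\sigma,M)}q^{\mathrm{cr}(\sigma,M)}\,t^{|M|}\,u^{\mathrm{exc}(\sigma)-|M|}\,v^{\,n-\mathrm{exc}(\sigma)-|M|}.$$

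The proof needs the product of two polynomials in a particular form. Put

$$[h]^{\underline j}=[h][h-1]\cdots[h-j+1],\qquad \theta_d=\prod_{l=0}^{d-1}\bigl(t+uv[l]\bigr).$$

PROPOSITION 4.3. *For all $m,h\ge0$,*

$$Q_mQ_h=\sum_{d,i,j}\binom md_{\!q}\theta_d\,u^iv^j\,q^{(i-j)(i-j+1)/2}\binom{m-d}{i}_{\!q}\binom{m-d}{j}_{\!q}[h]^{\underline{d+j}}\,[h-d]^{\underline i}\;Q_{m+h-2d-i-j}, \tag{7}$$

*where $d,i,j\ge0$ and $d+i,\,d+j\le\min(m,h)$.*

Explicit expansions of this product are known; see [15, 14]. The Appendix gives a short direct proof of (7).

PROOF OF THEOREM 4.2. We construct $(\sigma,M)$ one interval at a time. The arrows $p\to\sigma(p)$ with both ends before $I_r$ form some cycles and some number $h$ of paths, where a path may be a single point. Each path has an unfinished upper arc beginning at its last point, and an unfinished lower arc beginning at its first point.

We charge the following weights to $I_r$:

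- $u$ or $v$ for each upper or lower arc ending in $I_r$, with one factor $uv$ replaced by $t$ for each marked cycle completed there;
- $q$ for each pair of kind (a), (b) or (c) with $b\in I_r$, and for each inversion of the word of $I_r$.

Put $m=n_r$. We claim that the extensions across $I_r$ which leave $h'$ paths have total weight equal to the coefficient of $Q_{h'}$ in (7). The theorem then follows by multiplying the factors in turn and extracting the coefficient of $Q_0$.

Let $T\subset I_r$ be the set of terminal points, and $d=|T|$. Both neighbors of a terminal point in its cycle lie in earlier intervals, so it ends one upper and one lower arc. Number the other points of $I_r$ by $p=1,\dots,m-d$. Let $\xi_p$ be $1$ if $p$ ends an upper arc and $0$ otherwise, and define $\eta_p$ likewise for lower arcs. Then $p$ begins a lower arc exactly when $\xi_p=0$, and an upper arc exactly when $\eta_p=0$. With $i=\sum\xi_p$ and $j=\sum\eta_p$, we have $h'=m+h-2d-i-j$.

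Given $T$, $\xi$ and $\eta$, an extension consists of three successive choices.

First, choose from left to right the $d+j$ old lower arcs that end in $I_r$. Each forms a pair of kind (a) with every unfinished old lower arc that begins after it. Summing over the choices gives $[h]^{\underline{d+j}}$.

Second, the points of $T$ are now attached to $d$ of the paths. These points and paths make up the marked cycles completed in $I_r$, so the upper arcs of these paths must end in $T$. Choosing their endpoints amounts to choosing an arbitrary permutation $\rho$ of $T$, which sends each terminal point to the next one along $\sigma$. The cycles of $\rho$ correspond to the marked cycles. Build $\rho$ by inserting the points of $T$ in increasing order. When $l$ points are present, the next one either forms a new cycle at the end of the word, or is placed directly after one of the $l$ letters. The first option has weight $t$. The others create $0,1,\dots,l-1$ inversions and have total weight $uv[l]$. So this choice contributes $\theta_d$.

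Third, choose the upper arcs ending at the $i$ nonterminal points from the remaining $h-d$ paths. The pairs of kind (b) among the upper arcs of these paths give $[h-d]^{\underline i}$. Any cycles completed at this step are unmarked. The arcs ending at nonterminal points also contribute $u^iv^j$.

The pairs not yet counted depend only on $T$, $\xi$ and $\eta$. A lower arc ending in $I_r$ is paired with every lower arc begun earlier in $I_r$. An upper arc ending at a nonterminal point $p$ is paired with every upper arc begun in $I_r$ at or before $p$. It is also paired exactly once, through (b) or (c), with the upper arc ending at each later point of $T$.

It follows that a nonterminal point $p$ and a later terminal point always account for exactly one pair. This pair is lower if $\xi_p=0$ and upper if $\xi_p=1$. Summing over $T$ gives $\binom md_q$. The number of pairs coming from the nonterminal points alone is

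$$\sum_{p'<p}(1-\xi_{p'})\eta_p+\sum_{p'\le p}(1-\eta_{p'})\xi_p=\sum_p p\,\xi_p+\sum_p(p-1)\eta_p-ij.$$

(A related identity for crossings is used in [11].) The sums over $\xi$ and $\eta$ now separate, and give

$$q^{\binom{i+1}2+\binom j2-ij}\binom{m-d}i_{\!q}\binom{m-d}j_{\!q}.$$

The exponent equals $(i-j)(i-j+1)/2$. The product of all these factors is the coefficient in (7), which proves the claim. □

4.1. *$(q,y)$-Laguerre.* The polynomials $L_n^{(\alpha)}$ of [18] have

$$b_n=y[n+\alpha+1]+[n],\qquad \lambda_n=y[n][n+\alpha].$$

Up to a translation of $x$, they are the $Q_n$ with $u=yq^\alpha$, $v=1$ and $t=y[\alpha]$.

COROLLARY 4.4. *For every integer $\alpha\ge0$,*

$$\Bigl\langle\prod_{r=1}^kL_{n_r}^{(\alpha)}\Bigr\rangle=\sum_{(\sigma,M)}y^{\mathrm{exc}(\sigma)}\,[\alpha]^{|M|}\,q^{\mathrm{cr}(\sigma,M)+\alpha(\mathrm{exc}(\sigma)-|M|)}.$$

Expand each factor $[\alpha]$ by giving the marked cycle one of $\alpha$ colors. The right-hand side then becomes a sum of monomials in $y$ and $q$, indexed by derangements whose cycles have $\alpha+1$ possible colors.

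For $\alpha=0$, only $M=\varnothing$ survives, and we obtain the formula $\sum_{\sigma\in\mathcal D}y^{\mathrm{exc}(\sigma)}q^{\mathrm{cr}(\sigma)}$ of [14]. For $q=1$, summing over $M$ gives the formula $\sum_{\sigma\in\mathcal D}y^{\mathrm{exc}(\sigma)}(\alpha+1)^{\mathrm{cyc}(\sigma)}$ of [9, 19], where $\mathrm{cyc}$ counts cycles. This is the common generalization asked for in [18, 11].

4.2. *Limiting relations.* Set $u=0$ in Theorem 4.2. Every cycle has an upper arc, so in the surviving terms every cycle is marked and has exactly one. The lower arcs then join consecutive elements of each cycle, and the cycles form a partition $\pi\in\mathcal P_0$. The terminal points are the maxima of its classes. The words have no inversions, and there are no pairs of kind (b) or (c). Hence $\mathrm{cr}(\sigma,M)=\mathrm{rc}(\pi)$, and we recover (2) with $\alpha=v$. Setting $v=0$ as well gives the $q$-Hermite formula of [13].

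## APPENDIX

PROOF OF PROPOSITION 3.3. Sufficiency was shown in Section 3.1, since translating $x$ changes neither side of (6). For necessity we may assume $b_0=0$. We test the modified formula on $(h,m,h-1)$, with $h\ge2$ and $m=2,3$.

The last interval contributes $\lambda_1\cdots\lambda_{h-1}=\langle P_{h-1}^2\rangle\neq0$. So the contribution of the middle interval must equal the coefficient of $P_{h-1}$ in $P_mP_h$. Describe that interval by a word in $\mathsf F$, $\mathsf T$ and $\mathsf O$, where $\mathsf O$ denotes a point that ends no arc. Suppose that $\ell$ strands are present just before a given point, and that $p$ of them began in the middle interval. Then this point contributes $\lambda_\ell-\lambda_p$, $b_\ell-b_p$ or $1$, according to its letter.

For $m=2$ the words are $\mathsf{FT}$ and $\mathsf{TF}$, and the condition reads

$$\lambda_h(b_h+b_{h-1}-b_1)=\lambda_hb_{h-1}+b_h(\lambda_h-\lambda_1).$$

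Thus $b_h=\kappa\lambda_h$ for all $h$, where $\kappa=b_1/\lambda_1$.

For $m=3$, the recursion (1) gives the coefficient

$$\lambda_h\bigl(\lambda_{h-1}+\lambda_h+\lambda_{h+1}-\lambda_1-\lambda_2+b_h(b_h-b_1)+(b_{h-1}-b_2)(b_h+b_{h-1}-b_1)\bigr).$$

The words $\mathsf{FFO}$, $\mathsf{FOF}$, $\mathsf{OFF}$, $\mathsf{TTF}$, $\mathsf{TFT}$, $\mathsf{FTT}$ give

$$\begin{aligned}&\lambda_h\lambda_{h-1}+\lambda_h(\lambda_h-\lambda_1)+(\lambda_{h+1}-\lambda_1)(\lambda_h-\lambda_1)\\&\quad+b_h(b_h-b_1)(\lambda_h-\lambda_2)+b_h(\lambda_h-\lambda_1)(b_{h-1}-b_1)+\lambda_hb_{h-1}(b_{h-1}-b_1).\end{aligned}$$

After substituting $b_l=\kappa\lambda_l$, the first expression minus the second is $\Delta_h+\kappa^2\lambda_h\Delta_{h-1}$, where

$$\Delta_h=\lambda_1(\lambda_{h+1}+\lambda_h-\lambda_1)-\lambda_2\lambda_h.$$

Since $\Delta_1=0$, all the $\Delta_h$ vanish. That is, $\lambda_{h+1}=\lambda_1+q\lambda_h$ with $q=\lambda_2/\lambda_1-1$. Hence $\lambda_h=\lambda_1[h]$ and $b_h=b_1[h]$. □

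PROOF OF PROPOSITION 4.3. Both sides of (7) are polynomial in the parameters, so we may work over $\mathbb Q(q,t,u,v)$. Adjoints are taken with respect to the nondegenerate form $\langle fg\rangle$. Let $X$ be multiplication by $x$, and define $A$ by $AQ_h=Q_{h+1}$. Then $X^*=X$ and $A^*Q_h=\lambda_hQ_{h-1}$. With a formal variable $z$, put

$$\phi_h=(1+q^{h+1}uz)(1+q^hvz),\qquad E=\sum_{l\ge0}\frac{z^lA^l}{[l]!},\qquad DQ_h=\phi_0\cdots\phi_{h-1}Q_h.$$

From $[h+l]=[h]+q^h[l]$ and $[l]^2=[l]+q[l][l-1]$ we obtain

$$b_{h+l}=b_h+(qu+v)q^h[l],\qquad \lambda_{h+l}=\lambda_h+\gamma_h[l]+uvq^{2h+1}[l][l-1].$$

Substituting these into $XEQ_h$ shows that $XE=EY$, where

$$YQ_h=\phi_hQ_{h+1}+(b_h+z\gamma_h)Q_h+\lambda_hQ_{h-1}.$$

The adjoint of $Y$ is given by

$$Y^*Q_h=Q_{h+1}+(b_h+z\gamma_h)Q_h+\phi_{h-1}\lambda_hQ_{h-1},$$

so $YD=DY^*$. Therefore

$$X\,EDE^*=EYDE^*=EDY^*E^*=EDE^*X.$$

Since $EDE^*$ commutes with $X$, it is the operator of multiplication by $EDE^*1=\sum_mz^mQ_m/[m]!$. Apply it to $Q_h$, expand $D$ by the $q$-binomial theorem, and compare coefficients of $z^m$. This gives

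$$Q_mQ_h=\sum\frac{[m]!\;q^{\binom{a_1+1}2+\binom{a_2}2}u^{a_1}v^{a_2}}{[l]!\,[a_1]!\,[a_2]!\,[p]!}\,[h-l]^{\underline{a_1}}\,[h-l]^{\underline{a_2}}\,\lambda_h\cdots\lambda_{h-l+1}\,Q_{h-l+p}, \tag{8}$$

where the sum is over $l+a_1+a_2+p=m$ with $l\le h$.

Next, for $l\le h$,

$$\prod_{r=0}^{l-1}\bigl(t+uv[h-r]\bigr)=\sum_{d=0}^l\binom ld_{\!q}\theta_d\,(uv)^{l-d}\,[h-d]^{\underline{l-d}}. \tag{9}$$

To pass from $(h-1,l)$ to $(h,l+1)$, multiply the $d$th term by

$$t+uv[h]=\bigl(t+uv[d]\bigr)+uvq^d[h-d]$$

and use $\binom l{d-1}_q+q^d\binom ld_q=\binom{l+1}d_q$. This proves (9) by induction on $l$.

The product $\lambda_h\cdots\lambda_{h-l+1}$ is $[h]^{\underline l}$ times the left-hand side of (9). Insert this into (8), and set $\nu=l-d$, $i=a_1+\nu$, $j=a_2+\nu$. Then

$$[h]^{\underline l}\,[h-l]^{\underline{a_2}}=[h]^{\underline{d+j}},\qquad [h-d]^{\underline\nu}\,[h-l]^{\underline{a_1}}=[h-d]^{\underline i},$$

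$$\binom{a_1+1}2+\binom{a_2}2=\frac{(i-j)(i-j+1)}2+(i-\nu)(j-\nu).$$

The resulting term is the $(d,i,j)$ term of (7), with $\binom{m-d}j_q$ replaced by

$$q^{(i-\nu)(j-\nu)}\binom i\nu_{\!q}\binom{m-d-i}{j-\nu}_{\!q}.$$

By the $q$-Vandermonde identity, the sum of these over $\nu$ is $\binom{m-d}j_q$. □
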